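\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\def\H{\mathcal{H}}
\def\V{\mathcal{V}}
\def\w{\wedge}
\def\la{\langle}
\def\ra{\rangle}
\def\ip{\,\lrcorner\,}
\def\Ric{\mathrm{Ric}}

\begin{document}
\title[Harmonic forms of formal metrics]{On harmonic forms of geometrically formal metrics: short proofs of the theorems of Grosjean and Nagy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of four theorems of Grosjean and Nagy on metrics whose harmonic forms are closed under exterior product. Such a metric is Sasakian only on a real cohomology sphere, it has parallel holomorphic forms when it is K\"ahler, and it is flat when the second Betti number is maximal. In dimension six it has a compatible symplectic form if $b_1\neq 1$, $b_2\geqslant 2$ and the real cohomology algebra differs from that of $\mathbb{T}^3\times S^3$. We obtain the symplectic form by maximising a cubic form, and we settle the hardest case by three identities at a single point.
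\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(M,g)$ be a compact, connected, oriented Riemannian manifold with Hodge star operator $*$. We write $\H^p$ for its space of real harmonic $p$-forms and $b_p=\dim\H^p$ for its Betti numbers. Hodge theory identifies $\H^{\bullet}=\bigoplus_p\H^p$ with the real cohomology of $M$ as a vector space. We are concerned with metrics for which this identification also respects products.

\begin{defi}\cite{Kot}
The metric $g$ is formal if $\H^{\bullet}$ is closed under exterior product. A manifold carrying such a metric is geometrically formal.
\end{defi}

Kotschick \cite{Kot} observed that harmonic forms of a formal metric have constant length. He deduced that the Betti numbers are bounded by those of the torus, and that the metric is flat when $b_1$ attains the bound. Grosjean and Nagy \cite{GN} went further in four directions. Their results have been used since (see for instance \cite{OP}), but we know of no proofs other than the original ones. Here we reprove all four, without using any lemma of \cite{GN} or of its predecessor \cite{nagy}.

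The first two theorems concern metrics with additional structure.

\begin{teo}\label{sas}
A compact Sasakian manifold $(M^{2n+1},g)$ with $g$ formal is a real cohomology sphere.
\end{teo}

\begin{teo}\label{holo}
Let $(M^{2n},g,J)$ be compact K\"ahler with $g$ formal. Every holomorphic $p$-form $\Omega$, and hence every harmonic form of real type $(p,0)+(0,p)$, is parallel. For $p\geqslant1$ the kernel of $\Omega$ and its orthogonal complement split $M$ locally as a K\"ahler product $M_1\times M_2$, where $\Omega$ vanishes on $M_1$ and is non-degenerate on $M_2$, and $M_2$ is Ricci flat.
\end{teo}

\begin{rema}
The splitting is the local de Rham splitting, as in the proof in \cite{GN}. The factors are called compact there, but the leaves need not be: consider a holomorphic $1$-form on a simple abelian surface.
\end{rema}

In \cite{GN}, Theorem \ref{holo} is reduced to a splitting theorem for K\"ahler foliations \cite[Proposition 2.1]{nagy}. The reduction needs the spectral theory of harmonic $(1,1)$-forms, a constant rank lemma and the transversal Ricci tensor. We keep the first order identity of \cite[Proposition 3.1]{GN} and then apply the maximum principle directly to $|\nabla\Omega|^2$. This is a tensorial version of Nagy's Weitzenb\"ock argument for the O'Neill tensor, and it needs no foliation.

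The longest proof in \cite{GN} is that of the next result. A symplectic form is \emph{compatible} with $g$ if it equals $g(J\cdot,\cdot)$ for an almost complex structure $J$.

\begin{teo}\label{symp}
Let $g$ be a formal metric on $M^6$. Suppose that $b_1\neq1$, that $b_2\geqslant2$, and that the real cohomology algebra of $M$ is not that of $\mathbb{T}^3\times S^3$. Then $g$ has a compatible symplectic form.
\end{teo}

The original proof first diagonalises harmonic $2$-forms and reduces to the case $b_1=0$, $b_2=2$, $b_3=6$. It then solves a system of structure equations, through a chain of seven lemmas, to produce a harmonic $1$-form. We replace the diagonalisation by maximising $\int_M\alpha^3$ on the unit sphere of $\H^2$. We replace the structure equations by three identities at a point, which show that there is a third harmonic $2$-form. We retain from \cite[Section 4]{GN} the normal forms of harmonic $2$- and $3$-forms, the Euler characteristic count, and the idea of playing a symmetric matrix against a skew one. Our route also avoids an orientability problem in the original argument, explained in Remark \ref{sign}.

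The last theorem extends Kotschick's rigidity result to degree two.

\begin{teo}\label{max2}
A formal metric on $M^n$, $n\geqslant3$, with $b_2=\binom n2$ is flat.
\end{teo}

The proof in \cite{GN} passes through almost K\"ahler geometry and ends by appealing to \cite{nagy} and to Hitchin's lemma. We construct a closed orthonormal coframe directly.

\section{Algebraic preliminaries}
We begin with Kotschick's observation \cite[Lemma 4]{Kot}, which we shall use without further mention.

\begin{lema}
If $g$ is formal, the pointwise inner product of two harmonic forms is constant. In particular, evaluation at any point is injective on $\H^{\bullet}$.
\end{lema}
\begin{proof}
The function $\la\alpha,\beta\ra=*(\alpha\w*\beta)$ is harmonic.
\end{proof}

Recall that a non-zero $2$-form $\alpha$ satisfies $\alpha\w\alpha=0$ exactly when it is decomposable. It then determines a plane in the cotangent space. Two such forms have zero product exactly when their planes meet non-trivially.

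\begin{lema}\label{pencil}
Let $\alpha_1,\dots,\alpha_m$, $m\geqslant2$, be pointwise orthonormal $2$-forms with $\alpha_i\w\alpha_j=0$ for all $i,j$, and let $x\in M$. If $m\geqslant3$, assume also that $\alpha_i(x)=\varepsilon^0\w\varepsilon^i$ for orthonormal covectors $\varepsilon^0,\dots,\varepsilon^m$. Then near $x$ we have $\alpha_i=\theta^0\w\theta^i$ for smooth orthonormal $1$-forms $\theta^0,\dots,\theta^m$.
\end{lema}
\begin{proof}
Any two of the planes $P_i$ of the $\alpha_i$ meet in a line. Let $\theta^0$ be a local unit section of $P_1\cap P_2$. For $i\geqslant3$ we have $P_i\not\subset P_1+P_2$ at $x$, hence near $x$. So the lines $P_i\cap P_1$ and $P_i\cap P_2$ cannot span $P_i$. They therefore coincide, and $\theta^0\in P_i$. Now write $\alpha_i=\theta^0\w\theta^i$ with $\theta^i\perp\theta^0$, and note that $\la\theta^i,\theta^j\ra=\la\alpha_i,\alpha_j\ra$.
\end{proof}

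\subsection{The Sasakian case}
Let $(M^{2n+1},g)$ be compact Sasakian with contact form $\vartheta$. Let $J$ and $\omega$ be the complex structure and the K\"ahler form of $\ker\vartheta$, so that $\omega$ is a constant multiple of $d\vartheta$. On forms we put $J\alpha=\alpha(J\cdot,\dots,J\cdot)$. We use two classical facts.
\begin{itemize}
\item[(i)] If $\alpha\in\H^p$ with $1\leqslant p\leqslant n$, then $\alpha$ is horizontal and primitive, and $J\alpha$ is harmonic (\cite{Tac}, \cite[Chapter 7]{BoGa}).
\item[(ii)] A real primitive $p$-form on a Hermitian vector space of complex dimension $n\geqslant p$ satisfies $\alpha\w J\alpha\w\omega^{n-p}=c\,|\alpha|^2\omega^n$, with $c=c(n,p)\neq0$. This is Weil's identity \cite[Proposition 1.2.31]{Huy}.
\end{itemize}
The choice of $\alpha\w J\alpha$ below, and the use of (i), are as in \cite{GN}. Fact (ii) replaces the algebraic calculus developed there.

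\begin{proof}[Proof of Theorem \ref{sas}]
Let $\alpha\in\H^p$ with $1\leqslant p\leqslant n$. The harmonic form $\alpha\w J\alpha$ is $L^2$-orthogonal to the exact form $\omega^p$. Since $*\omega^p$ is a non-zero constant multiple of $\vartheta\w\omega^{n-p}$, (ii) turns this orthogonality into $\int_M|\alpha|^2=0$. Poincar\'e duality gives the remaining degrees.
\end{proof}

\section{Parallelism of holomorphic forms}
Let $(M^{2n},g,J)$ be compact K\"ahler, with Levi-Civita connection $\nabla$ and curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. In this section $X,Y,Z$ have type $(1,0)$ and $\{e_j\}$ is a unitary frame of $T^{1,0}M$. We extend $g$ bilinearly and set $\xi_X=g(\bar X,\cdot)$, a $(1,0)$-form. The Hermitian product $\la\cdot,\cdot\ra$ of tensors is linear in the first argument and is computed by summing over all tuples of indices. The pair symmetry of the curvature tensor gives
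\begin{equation}\label{pair}
\la R(X,\bar X)\xi_Y,\xi_Y\ra=\la R(Y,\bar Y)\xi_X,\xi_X\ra .
\end{equation}

\begin{pro}\label{par}
Let $\Omega$ be a holomorphic $p$-form of constant length, $p\geqslant1$, such that $\Omega\w\bar\Omega$ is co-closed. Then $\nabla\Omega=0$.
\end{pro}
\begin{proof}
Since $\nabla_{\bar X}\Omega=0$, the tensor $S=\nabla\Omega$ is a section of $(\Lambda^{1,0})^{\otimes(p+1)}$. Let $x$ be a maximum point of $|S|^2$. Choose holomorphic coordinates whose coordinate fields $\partial_j$ are unitary at $x$ and satisfy $\nabla\partial_j=0$ at $x$. For each tuple $K=(k_2,\dots,k_p)$ define a vector field $Z_K$ by
$$\xi_{Z_K}=\Omega(\,\cdot\,,\partial_{k_2},\dots,\partial_{k_p}).$$
The right hand side is holomorphic, so $\nabla_XZ_K=0$ for all $X$.

The $(p-1,p)$-component of $d^*(\Omega\w\bar\Omega)=0$ is
$\sum_j(e_j\ip\Omega)\w\overline{\nabla_{e_j}\Omega}=0$.
As $\Lambda^{p-1,p}=\Lambda^{p-1,0}\otimes\Lambda^{0,p}$, this says that $\nabla_Z\Omega=0$ for each $Z=Z_K$. Because $R(X,Z)=0$, we also get
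$$(\nabla_ZS)(X)=\nabla^2_{Z,X}\Omega=\nabla^2_{X,Z}\Omega=\nabla_X\nabla_Z\Omega-\nabla_{\nabla_XZ}\Omega=0 .$$
Thus $\nabla_ZS=0$ near $x$. At $x$ the equation $\nabla_Z\Omega=0$ gives $\nabla_Z\xi_Z=0$, that is $\nabla_Z\bar Z=0$, and so $[Z,\bar Z]=0$ there. Hence, at the maximum point $x$,
$$0\geqslant Z\bar Z|S|^2=Z\la\nabla_{\bar Z}S,S\ra=|\nabla_{\bar Z}S|^2+\la R(Z,\bar Z)S,S\ra .$$
The Hermitian operator $\rho=\sum_KR(Z_K,\bar Z_K)$ therefore satisfies $\la\rho S,S\ra\leqslant0$ at $x$.

On the other hand, $|\Omega|$ is constant. For a holomorphic vector field $X$ this gives
$0=X\bar X|\Omega|^2=|\nabla_X\Omega|^2-\la R(X,\bar X)\Omega,\Omega\ra$.
By \eqref{pair} we obtain, at $x$,
$$|\nabla_X\Omega|^2=p\sum_K\la R(X,\bar X)\xi_{Z_K},\xi_{Z_K}\ra=p\,\la\rho\,\xi_X,\xi_X\ra .$$
Choose the $e_j$ so that the $\xi_{e_j}$ are eigenvectors of $\rho$. The eigenvalues are then $\frac1p|\nabla_{e_j}\Omega|^2\geqslant0$. Since $\rho$ acts as a derivation, each of the $p+1$ slots of $S$ contributes non-negatively to $\la\rho S,S\ra$. Keeping only the first slot,
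$$0\geqslant\la\rho S,S\ra\geqslant\frac1p\sum_j|\nabla_{e_j}\Omega|^4 .$$
So $|S|^2$ vanishes at its maximum point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holo}]
On a compact K\"ahler manifold holomorphic forms are harmonic, and every harmonic form of real type $(p,0)+(0,p)$ is the real part of a holomorphic one. The case $p=0$ is trivial. For $p\geqslant1$, formality supplies both hypotheses of Proposition \ref{par}, so $\Omega$ is parallel. Its kernel $\V\subset TM$ is then parallel and $J$-invariant, and $TM=\V\oplus\V^{\perp}$ gives the local product.

It remains to show that $\Ric$ vanishes on $\V^\perp$. Expand the identity
$$\sum_j\bigl(R(X,\bar e_j)\Omega\bigr)(e_j,Y_2,\dots,Y_p)=0 .$$
The terms in which $R$ acts on some $Y_k$ vanish, because $g(R(X,\bar e_j)Y_k,\bar e_l)$ is symmetric in $j,l$ while $\Omega$ is skew. What is left is $\Ric(X)\ip\Omega=0$. The symmetric endomorphism $\Ric$ thus takes values in $\V$, so it vanishes on $\V^\perp$.
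\end{proof}

\section{Harmonic $2$-forms in dimension six}
Throughout this section $g$ is a formal metric on $M^6$.

\subsection{Algebraic reductions}
We first adapt the familiar way of finding an idempotent in a commutative algebra, by maximising a cubic form.

\begin{lema}\label{cubic}
If two harmonic $2$-forms have non-zero product, then $g$ has a compatible symplectic form.
\end{lema}
\begin{proof}
If $\beta_1\w\beta_2\neq0$, the symmetric trilinear form $\int_M\beta_1\w\beta_2\w\beta_3$ on $\H^2$ is positive for $\beta_3=*(\beta_1\w\beta_2)$. So the cubic form $\int_M\alpha^3$ is not identically zero. Let it attain its maximum $c>0$ on the $L^2$-unit sphere of $\H^2$ at $\alpha$. By Lagrange's rule $*(\alpha^2)-c\alpha$ is $L^2$-orthogonal to $\H^2$. This form is harmonic, so $*(\alpha^2)=c\alpha$.

At any point write $\alpha=\sum_{i=1}^3\lambda_i\,\varepsilon^{2i-1}\w\varepsilon^{2i}$ in an oriented orthonormal basis. The equation gives $c\lambda_i^2=2\lambda_1\lambda_2\lambda_3$ for each $i$, so the $|\lambda_i|$ are equal. Since $|\alpha|$ is a non-zero constant, a constant multiple of $\alpha$ is a compatible symplectic form.
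\end{proof}

To prove Theorem \ref{symp} we may therefore assume, for the rest of the section, that
\begin{equation}\label{null}
b_2\geqslant2\qquad\text{and}\qquad\H^2\w\H^2=0 .
\end{equation}

\begin{lema}\label{b1}
If $b_1\geqslant2$, then $M$ has the real cohomology algebra of $\mathbb{T}^3\times S^3$.
\end{lema}
\begin{proof}
Let $\xi_1,\dots,\xi_k$ be a pointwise orthonormal basis of $\H^1$, with common kernel $E$. Every form is uniquely a sum $\sum_I\xi_I\w\varphi_I$, where the $\xi_I$ are the monomials in the $\xi_i$ and the $\varphi_I$ are sections of $\Lambda^\bullet E^*$. The $\varphi_I$ are extracted by the operators $\xi_i\w\cdot$ and $\xi_i\ip\cdot=\pm*(\xi_i\w*\,\cdot)$, which preserve $\H^\bullet$. Hence $\H^\bullet=\Lambda(\xi_1,\dots,\xi_k)\otimes B^\bullet$, where $B^\bullet$ consists of the harmonic sections of $\Lambda^\bullet E^*$.

We have $B^1=0$ by definition of $E$. We have $B^2=0$ because $\xi_1\w\xi_2\w B^2=0$ by \eqref{null}. So $b_2=\binom k2$, which forces $k\geqslant3$, while \eqref{null} forces $k\leqslant3$. Then $B^\bullet$ is spanned by $1$ and $*(\xi_1\w\xi_2\w\xi_3)$, and the claim follows.
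\end{proof}

Suppose from now on that $b_1=0$, and fix orthonormal $\alpha,\beta\in\H^2$. By Lemma \ref{pencil} we have locally
$$\alpha=\theta\w u,\qquad\beta=\theta\w v,$$
with $\theta,u,v$ orthonormal. These three forms are determined up to a common sign. Therefore
$$\eta=u\w v$$
is a \emph{globally defined} unit $2$-form, orthogonal to $\alpha$ and $\beta$. Let $F^*$ be the span of $\theta,u,v$ and let $E$ be their common kernel, so that $T^*M=F^*\oplus E^*$.

\begin{lema}\label{count}
We have $b_2=2$. Moreover, evaluation at any point maps $\H^3$ isomorphically onto the fibre of the rank $6$ bundle
$$W=(\eta\w E^*)\oplus(\theta\w\Lambda^2E^*).$$
\end{lema}
\begin{proof}
Let $T\in\H^3$. Since $b_5=b_1=0$, we have $\alpha\w T=\beta\w T=0$. In an adapted orthonormal coframe this says that each monomial of $T$ which omits $\theta$ contains both $u$ and $v$. The same statement for $*T$ says that each monomial of $T$ which contains $\theta$ omits both $u$ and $v$. So $T$ is a section of $W$, and $b_3\leqslant6$.

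The line field $\mathbb{R}\theta$ forces $0=\chi(M)=2+2b_2-b_3$. As $b_2\geqslant2$, we get $b_2=2$ and $b_3=6$.
\end{proof}

\subsection{A third harmonic $2$-form}
We shall show that $\eta$ is harmonic. Put $\nu=*(\theta\w\eta)$, and let $\star$ be the Hodge operator of $E$ with volume form $\nu$. Then $*\alpha=v\w\nu$, $*\beta=-u\w\nu$ and $*\eta=\theta\w\nu$, and for $e,f\in E^*$
$$*(\eta\w e+\theta\w\star f)=\eta\w f-\theta\w\star e .$$
The harmonicity of $\alpha$ and $\beta$ reads
\begin{equation}\label{ab}
d\theta\w w=\theta\w dw,\qquad dw\w\nu=w\w d\nu\qquad(w=u,v).
\end{equation}
Substituting into $d\eta=du\w v-u\w dv$ we find
\begin{equation}\label{deta}
\theta\w d\eta=2\,d\theta\w\eta,\qquad d\eta\w\nu=-2\,\eta\w d\nu .
\end{equation}
All that we need from the harmonic $3$-forms is contained in the next lemma.

\begin{lema}\label{three}
Near any point $x$ there is an oriented orthonormal frame $e^1,e^2,e^3$ of $E^*$ such that, at $x$ and for $c=1,2,3$,
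\begin{itemize}
\item[(i)] $3\,d\theta\w\nu=2\,\theta\w d\nu$;
\item[(ii)] $2\,d\eta\w\star e^c+\eta\w d(\star e^c)=0$;
\item[(iii)] $\eta\w d\theta\w\star e^c=\eta\w\theta\w d(\star e^c)$.
\end{itemize}
\end{lema}
\begin{proof}
By Lemma \ref{count} there are harmonic forms $T_a=\eta\w\tilde e^a+\theta\w\star f^a$, $a=1,2,3$, such that the $f^a$ vanish at $x$ and the $\tilde e^a$ form an oriented orthonormal basis of $E^*$ at $x$. The functions $\la T_a,T_b\ra$ and $\la T_a,*T_b\ra$ are constant, so
$$\la\tilde e^a,\tilde e^b\ra=\delta_{ab}-\la f^a,f^b\ra,\qquad\la\tilde e^a,f^b\ra=\la f^a,\tilde e^b\ra .$$
By the first relation, the frame $e^a$ obtained from $\tilde e^a$ by the Gram--Schmidt process has the same value and the same first derivatives at $x$. Write $f^a=\sum_bs_{ab}e^b$, so that $s_{ab}(x)=0$. By the second relation, the covectors $\sigma_{ab}=(ds_{ab})_x$ are symmetric in $a,b$. At $x$ the equations $dT_a=0$ and $d(*T_a)=0$ become
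\begin{equation}\label{key}
d(\eta\w e^a)=\theta\w\sum_b\sigma_{ab}\w\star e^b,\qquad
d(\theta\w\star e^a)=\eta\w\sum_b\sigma_{ab}\w e^b .
\end{equation}

Multiply the second equation by $e^a$ and sum over $a$. The right hand side vanishes by symmetry. We have $\sum_a\star e^a\w e^a=3\nu$ and $\sum_a\star e^a\w de^a=d\nu$, whence
\begin{equation}\label{trace}
\sum_ad(\star e^a)\w e^a=2\,d\nu ,
\end{equation}
and (i) follows.

By the first equation, $d(\eta\w e^a)\w e^b=\theta\w\sigma_{ab}\w\nu$ is symmetric in $a,b$. Its skew part gives $2\,d\eta\w e^a\w e^b+\eta\w d(e^a\w e^b)=0$, which is (ii).

Finally, (iii) is the second equation multiplied by $\eta$.
\end{proof}

\begin{pro}\label{eta}
The form $\eta$ is harmonic.
\end{pro}
\begin{proof}
We work at an arbitrary point $x$ and refer to (i)--(iii) of Lemma \ref{three}.

\emph{The form $\eta$ is co-closed.} By (i), the $5$-form $\varphi=\theta\w d\nu=\frac32\,d\theta\w\nu$ has zero product with $\theta$ and with $E^*$. For $w=u,v$, equation \eqref{ab} gives
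$$\tfrac23\,w\w\varphi=d\theta\w w\w\nu=\theta\w dw\w\nu=\theta\w w\w d\nu=-w\w\varphi .$$
So $\varphi$ has zero product with every covector, and $\varphi=0$. Hence $d(*\eta)=d\theta\w\nu-\theta\w d\nu=0$.

\emph{The form $\eta$ is closed.} We examine the components of $d\eta$ in $\Lambda^iF^*\otimes\Lambda^{3-i}E^*$.

The distribution $E=\ker\alpha\cap\ker\beta$ is integrable, because $\alpha$ and $\beta$ are closed. So $du$ and $dv$ vanish on $\Lambda^2E$, and the components with $i=0,1$ are zero.

For $i=2$ we must show that $w\w d\eta\w\star e^c=0$ for $w=\theta,u,v$ and all $c$. For $w=u,v$ this is (ii) multiplied by $w$. For $w=\theta$ we multiply (ii) by $\theta$ and use (iii) and \eqref{deta}:
$$0=2\,\theta\w d\eta\w\star e^c+\eta\w d\theta\w\star e^c=\tfrac52\,\theta\w d\eta\w\star e^c .$$

For $i=3$ we must show that $d\eta\w\nu=0$. Multiply (ii) by $e^c$ and sum over $c$. By \eqref{trace} and \eqref{deta},
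$$0=6\,d\eta\w\nu+2\,\eta\w d\nu=5\,d\eta\w\nu .$$
Thus $d\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symp}]
If $g$ has no compatible symplectic form, then \eqref{null} holds by Lemma \ref{cubic}. The hypotheses and Lemma \ref{b1} leave only $b_1=0$. Then $b_2=2$ by Lemma \ref{count}, whereas $\alpha,\beta,\eta$ are three orthonormal harmonic $2$-forms by Proposition \ref{eta}. This is a contradiction.
\end{proof}

\begin{rema}\label{sign}
In \cite[Proposition 4.3]{GN} the forms $\theta,u,v$ are taken to be global on the ground that $M$ is oriented, and the final contradiction there is that one of them is a harmonic $1$-form. Orientability of $M$ is not enough for this. Let $N$ be the quotient of $\mathbb{T}^3\times S^2$, with a standard product metric, by the free orientation preserving involution $(t,y)\mapsto(-t,-y)$. On $M=S^1\times N$ all harmonic forms are parallel, so the metric is formal. Here $b_1=1$ and $\H^2$ is spanned by the three forms $dt_i\w dt_j$. For $\alpha=dt_1\w dt_2$ and $\beta=dt_1\w dt_3$ the form $\theta=\pm dt_1$ has no global determination. Working with $\eta$ removes the difficulty. Since $\H^2\w\H^2=0$, this example also shows that the hypothesis $b_1\neq1$ cannot be dropped from Theorem \ref{symp}.
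\end{rema}

\section{Flatness when $b_2$ is maximal}
Let $g$ be a formal metric on $M^n$, with $n\geqslant3$ and $b_2=\binom n2$. Evaluation at any point is then an isomorphism from $\H^2$ onto the space of $2$-forms at that point.

\begin{lema}\label{coframe}
Near any point $x$ there is an orthonormal coframe $\theta^1,\dots,\theta^n$ such that each $\theta^i\w\theta^j$ is the restriction of a harmonic form.
\end{lema}
\begin{proof}
Choose an orthonormal basis $\varepsilon^i$ of $T_x^*M$, and let $\alpha^{ij}$ be the harmonic form with value $\varepsilon^i\w\varepsilon^j$ at $x$. The $\alpha^{ij}$, $i<j$, are orthonormal everywhere. The harmonic forms $\alpha^{ij}\w\alpha^{ik}$ vanish at $x$, hence everywhere. Lemma \ref{pencil} gives a local orthonormal coframe with $\alpha^{1j}=\theta^1\w\theta^j$ for $j\geqslant2$.

Let $2\leqslant j<k$. The form $\alpha^{jk}$ is orthogonal to every $\theta^1\w\theta^l$, so it does not involve $\theta^1$. Then $\alpha^{jk}\w\alpha^{1j}=\alpha^{jk}\w\alpha^{1k}=0$ shows that it is divisible by $\theta^j$ and by $\theta^k$. It has unit length, so $\alpha^{jk}=\pm\theta^j\w\theta^k$.
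\end{proof}

\begin{proof}[Proof of Theorem \ref{max2}]
It suffices to show that the forms $\theta^i$ of Lemma \ref{coframe} are closed, for then $g=\sum_i(dx^i)^2$ in local coordinates. If $n=3$ this is clear, since $\theta^i=\pm*(\theta^j\w\theta^k)$ for distinct $i,j,k$.

Let $n\geqslant4$. Multiplying $d(\theta^i\w\theta^j)=0$ by $\theta^i$ gives $\theta^i\w d\theta^i\w\theta^j=0$ for all $j$. As $n>3$, the $3$-form $\theta^i\w d\theta^i$ vanishes. So $d\theta^i=\sum_{m\neq i}a_{im}\,\theta^m\w\theta^i$ for some functions $a_{im}$. Now $d(\theta^i\w\theta^j)=0$ says that $a_{im}+a_{jm}=0$ whenever $i,j,m$ are distinct. For fixed $m$ there are at least three indices different from $m$, and three numbers whose pairwise sums vanish are all zero. Hence $d\theta^i=0$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{BoGa} C. P. Boyer, K. Galicki, \textit{Sasakian geometry}, Oxford University Press, 2008.
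\bibitem{GN} J.-F. Grosjean, P.-A. Nagy, \textit{On the cohomology algebra of some classes of geometrically formal manifolds}, Proc. London Math. Soc. \textbf{98} (2009), 607--630. Numbering refers to arXiv:math/0606095.
\bibitem{Huy} D. Huybrechts, \textit{Complex geometry. An introduction}, Springer Verlag, 2005.
\bibitem{Kot} D. Kotschick, \textit{On products of harmonic forms}, Duke Math. J. \textbf{107} (2001), 521--531.
\bibitem{nagy} P.-A. Nagy, \textit{On length and product of harmonic forms in K\"ahler geometry}, Math. Z. \textbf{254} (2006), 199--218.
\bibitem{OP} L. Ornea, M. Pilca, \textit{Remarks on the product of harmonic forms}, arXiv:1001.2129.
\bibitem{Tac} S. Tachibana, \textit{On harmonic tensors in compact Sasakian spaces}, T\^ohoku Math. J. \textbf{17} (1965), 271--284.
\end{thebibliography}
\end{document}
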